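\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\pp}{\mathsf{p}}

\title{Circular strings on $\mathrm{AdS}_5\times S^5/\mathbb{Z}_L$ at finite coupling and finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We determine the planar scaling dimensions of the twisted operators dual to the two-spin and three-spin circular strings on AdS$_5\times S^5/\mathbb{Z}_L$ through fourth order in the fractional winding $\mu=n/L$. The result holds for every 't~Hooft coupling $\lambda$ and every length $J\geq3$, and so covers the long-quiver regime $L\gg\sqrt\lambda$ to all worldsheet loops. We derive it from the twisted Bethe ansatz and the mirror TBA. It consists of a two-loop polynomial in $\lambda$ and a wrapping term, which is built from the Bessel integrals that appear in the localisation of the quiver theory. An independent worldsheet calculation reproduces its one-loop term exactly in $J/\sqrt\lambda$, including the non-zero modes of the SU$(3)$ solution and all exponentially small contributions. The formula also agrees with a four-loop Feynman diagram result, with $\mathcal N=2$ supersymmetry and with the form of the $\alpha'$ expansion. We obtain it for an arbitrary small twist in SU$(4)$.}

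\begin{document}
\maketitle

\section{Introduction}

The first quantum correction to the energy of a fast spinning string can be computed both on the worldsheet and from the spin chain of the dual gauge theory \cite{BTZ}. Barredo Mart\'inez \cite{BM} recently extended this comparison to AdS$_5\times S^5/\mathbb{Z}_L$, where circular strings can have a fractional winding $\mu=n/L$ \cite{Ideguchi}. In the expansion
\begin{equation}\label{eq:d1}
E=J+\frac{\lambda}{J}\Big(c_1+\frac{d_1}{J}+\dots\Big)+O(\lambda^2)\,,
\end{equation}
the coefficient $d_1$ was matched to the twisted Bethe ansatz in the SU$(2)$ and SL$(2)$ sectors. In the SU$(3)$ sector only its zero-mode part was matched, using \cite{FK}. Higher orders in $\lambda/J^2$ were left open. So was the regime $L\gg\sqrt\lambda$, which is accessible to localisation \cite{BK,KT} but in which the semiclassical expansion is reorganised.

Two lines of earlier work go beyond \eqref{eq:d1}. At strong coupling, Gromov and Vieira \cite{GV} showed that the twisted nested Bethe equations reproduce the one-loop energy of a general classical string up to exponentially small terms. These terms were later recovered from the Y-system \cite{Gromov,GKT}. At weak coupling, particular twisted operators have been treated order by order in $\lambda$, by Feynman diagrams \cite{FSSZ}, L\"uscher corrections \cite{ABBN1,GLM,AdLvT,dLvT} and the quantum spectral curve \cite{MW}. The first approach needs large $\lambda$ and $J$, and the second small $\lambda$.

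Here we expand in $\mu$ and keep both $\lambda$ and $J$ exact. A small twist was used in this way for the magnon-free ground state in \cite{FS}, and the slope function \cite{Basso} is a similar near-BPS expansion. The circular strings carry an arbitrary number of magnons of two flavours, so we also have to solve the nested Bethe equations at finite length.

\subsection{Background}

Let $(X,Y,Z)$ acquire phases $e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}$ around the trace. We study the eigenstate with charges $J_i\geq0$ that reduces at zero twist to the symmetrised, half-BPS combination $\Tr[X^{J_1}Y^{J_2}Z^{J_3}+\text{perms.}]$. Throughout,
\begin{equation}
J=J_1+J_2+J_3\geq3\,,\qquad \sum_i\theta_iJ_i=0\,,\qquad g=\frac{\sqrt\lambda}{4\pi}\,.
\end{equation}
The second condition says that the state is invariant under the twist. The circular strings of \cite{BM}, in the $n$th twisted sector of the $\mathcal N=2$ quiver, correspond to
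\begin{equation}\label{eq:orb}
(\theta_1,\theta_2,\theta_3)=(2\pi\mu,-2\pi\mu,0)\,,\qquad J_1=J_2\,,\qquad q\equiv\frac{J_1+J_2}{J}\,.
\end{equation}
The SU$(2)$ solution has $q=1$ and the SU$(3)$ solution has $q<1$. These operators exist for every $L$, so $\mu\to0$ at fixed $\lambda$ and $J_i$ is the long-quiver limit.

We will need the integrals
\begin{equation}\label{eq:I}
\cI_\ell=2\ell\int_0^\infty\frac{\dd t}{t}\,\frac{\mathsf J_\ell(2gt)^2}{\sinh^2(t/2)}\,,\qquad \ell\geq2\,,
\end{equation}
where $\mathsf J_\ell$ is a Bessel function. They are diagonal entries of the Bessel matrix of localisation. The normalised two-point function of the protected twisted operator built from $Z^\ell$ is $1-\sin^2(\pi\mu)\,\cI_\ell+O(\mu^4)$ \cite{Billo,BKT}.

\subsection{Results}

Our main result is that, as $\mu\to0$ at any fixed $\lambda>0$ and $J\geq3$,
\begin{equation}\label{eq:main}
\boxed{\begin{aligned}
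\Delta={}&J+\frac{\lambda\mu^2q}{2(J-1)}-\frac{\lambda^2\mu^4}{8}\left[\frac{q(J-1-q)}{(J-1)^3(J-2)}-\frac{2\iota\,q^2}{J(J-1)^2(J-2)}\right]\\
&+\frac{\pi^2\lambda\mu^4q}{2(J-1)}\left[(1-q)\big(\cI_{J-1}-\cI_J\big)-\frac{q}{J-1}\Big(\cI_{J-1}+\frac13\Big)\right]+o(\mu^4)\,.
\end{aligned}}
\end{equation}
Here $\iota=1$ if $J_3\geq1$ and $\iota=0$ if $J_3=0$. The term proportional to $\iota$ comes from mixing with an operator that contains two fermions.

Equation \eqref{eq:main} is a special case of a formula for general angles. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric polynomials of the $\theta_i$, and define
\begin{equation}\label{eq:defs}
\begin{gathered}
m_k=\frac1J\sum_iJ_i\theta_i^k\,,\qquad \hg=\frac{m_2}{J-1}\,,\qquad A=\frac{\sigma_1^2}{4}\,,\qquad B=\frac{\sigma_1^2}{4}-\sigma_2-m_2\,,\\
h=m_2m_4-m_3^2-m_2^3=\frac{J_1J_2J_3}{J^3}\prod_{i<j}(\theta_i-\theta_j)^2\,.
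\end{gathered}
\end{equation}
When all the angles are scaled to zero together, with common size $\theta$, we find
\begin{equation}\label{eq:general}
\begin{aligned}
\Delta={}&J+2g^2\hg-\frac{g^2\hg^2}{6}-\frac{2g^4}{J-1}\left[\hg^2+\frac{m_4-m_2^2}{(J-1)(J-2)}\right]+\frac{4g^4\,h}{J(J-1)^2(J-2)\,B}\\
&-\frac{g^2}{2}\Big[(A-\hg)(B-\hg)\,\cI_{J-1}-\big(2AB-\hg(A+B)\big)\,\cI_J+AB\,\cI_{J+1}\Big]+o(\theta^4)\,.
\end{aligned}
\end{equation}
If $J_1J_2J_3\neq0$ we require $B\neq0$. Otherwise the term with $h$ is absent. For the orbifold \eqref{eq:orb}, with $\theta=2\pi\mu$, one has
\begin{equation}
m_2=q\theta^2\,,\quad m_4=q\theta^4\,,\quad A=0\,,\quad B=(1-q)\theta^2\,,\quad h=q^2(1-q)\theta^6\,,
\end{equation}
which gives \eqref{eq:main}.

The derivation assumes planar integrability in its standard form, namely the asymptotic Bethe ansatz and the mirror TBA solved by iteration around the asymptotic solution. The tests in Section~\ref{sec:tests} do not use this assumption. Our result is complementary to \cite{BM,GV} in one respect: it is an expansion in $\mu$, whereas they keep $\mu$ finite.

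Section~\ref{sec:string} computes the one-loop string energy through order $\mu^4$, exactly in $J/\sqrt\lambda$. Sections~\ref{sec:aba} and \ref{sec:wrap} derive the first and second lines of \eqref{eq:general}. Section~\ref{sec:tests} compares the two sides and discusses weak and strong coupling. Two calculations are deferred to Appendices~\ref{app:string} and \ref{app:chain}.

\section{Semiclassical strings at small winding}\label{sec:string}

\subsection{Classical solutions}

The three-spin solution \cite{FT,BM} sits at the centre of AdS$_5$, with $t=\kappa\tau$ and
\begin{equation}
\begin{gathered}
X=\sqrt{S/2}\,e^{i(\omega\tau+\mu\sigma)}\,,\qquad Y=\sqrt{S/2}\,e^{i(\omega\tau-\mu\sigma)}\,,\qquad Z=\sqrt{1-S}\,e^{i\kk\tau}\,,\\
\omega^2=\kk^2+\mu^2\,,\qquad \kappa^2=\kk^2+2\mu^2S\,.
\end{gathered}
\end{equation}
The two-spin solution has $S=1$. The charges are $\cJ\equiv J/\sqrt\lambda=\omega S+\kk(1-S)$ and $q\cJ=\omega S$. Hence
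\begin{equation}\label{eq:convert}
\kk\kappa=\cJ^2+O(\mu^4)\,,\qquad S=q-\frac{q(1-q)\mu^2}{2\cJ^2}+O(\mu^4)\,,
\end{equation}
and the classical energy is
\begin{equation}\label{eq:E0}
E_0=\sqrt\lambda\,\kappa=J+\frac{\lambda\mu^2q}{2J}-\frac{\lambda^2\mu^4q}{8J^3}+O(\mu^6)\,.
\end{equation}

\subsection{One-loop energy}

The one-loop energy is $E_1=\frac1{2\kappa}\sum_{r\in\mathbb Z}\cS_r$, where $\cS_r$ is the sum of the bosonic frequencies at mode number $r$ minus the fermionic ones. In Appendix~\ref{app:string} we show that, with $E_r=\sqrt{r^2+\kk^2}$,
\begin{align}
\cS_{r\neq0}&=-\mu^4\left[S^2\Big(\frac1{r^2E_r}+\frac1{E_r^3}\Big)+S(1-S)\,\partial_r^2\frac1{E_r}\right]+O(\mu^6)\,,\label{eq:Sr}\\
\frac{\cS_0}{2\kappa}&=\frac{q\mu^2}{2\cJ^2}-\frac{\big(3q^2+2(1-\iota)\big)\mu^4}{8\cJ^4}+O(\mu^6)\,.\label{eq:S0}
\end{align}
We sum over $r$ by Poisson resummation. Let $\mathrm{Ki}_1(y)=\int_y^\infty K_0(y')\,\dd y'$. For $s\geq0$, the Fourier transform of $1/E_r$ is $2K_0(\kk s)$, and that of $E_r^{-3}+r^{-2}(E_r^{-1}-\kk^{-1})$ is $2s\,\mathrm{Ki}_1(\kk s)/\kk$. Therefore
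\begin{equation}
\begin{aligned}
\sum_{r\geq1}\Big(\frac1{r^2E_r}+\frac1{E_r^3}\Big)&=\frac{\pi^2}{6\kk}-\frac1{4\kk^3}+\frac{4\pi}{\kk}\sum_{a\geq1}a\,\mathrm{Ki}_1(2\pi a\kk)\,,\\
\sum_{r\geq1}\partial_r^2\frac1{E_r}&=\frac1{2\kk^3}-8\pi^2\sum_{a\geq1}a^2K_0(2\pi a\kk)\,.
\end{aligned}
\end{equation}
Adding the zero modes gives, for any $\cJ>0$,
\begin{equation}\label{eq:E1}
\begin{aligned}
E_1=\frac{q\mu^2}{2\cJ^2}-\mu^4\bigg[&\frac{\pi^2q^2}{6\cJ^2}+\frac{4q-(1+2\iota)q^2}{8\cJ^4}+\frac{4\pi q^2}{\cJ^2}\sum_{a\geq1}a\,\mathrm{Ki}_1(2\pi a\cJ)\\
&-\frac{8\pi^2q(1-q)}{\cJ}\sum_{a\geq1}a^2K_0(2\pi a\cJ)\bigg]+O(\mu^6)\,.
\end{aligned}
\end{equation}
In particular $d_1=q\mu^2/2-\pi^2q^2\mu^4/6+O(\mu^6)$. The second term comes from the non-zero modes.

\section{Asymptotic Bethe ansatz at small twist}\label{sec:aba}

We relabel the fields if necessary so that $J_3\geq1$, and take $Z$ as the vacuum. We work with generic angles, for which the Bethe roots below are distinct and non-zero and the solution is non-degenerate. Special angles, such as \eqref{eq:orb}, follow by continuity.

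\subsection{Expansion of the equations}

The SU$(3)$ sector is not closed beyond one loop, so we use the all-loop equations \cite{BS} with the twists of \cite{BR}. We choose the grading $Z\to\psi\to X\to Y$, where the fermion $\psi$ has twist angle $\theta_\psi=\sigma_1/2$. There are $J_1+J_2$ roots $u_k$, the same number of roots $v_l$, and $J_2$ roots $w_n$. With $x+1/x=u/g$, $x_k^\pm=x(u_k\pm\frac i2)$ and $y_l=x(v_l)$, the equations are
\begin{equation}\label{eq:ABA}
\begin{aligned}
\Big(\frac{x_k^+}{x_k^-}\Big)^J&=e^{i(\theta_\psi-\theta_3)}\prod_{j\neq k}\Sigma_{kj}^2\,\frac{1-1/(x_k^+x_j^-)}{1-1/(x_k^-x_j^+)}\prod_l\frac{x_k^+-y_l}{x_k^--y_l}\,,\\
1&=e^{i(\theta_1-\theta_\psi)}\prod_j\frac{y_l-x_j^-}{y_l-x_j^+}\prod_n\frac{v_l-w_n-\frac i2}{v_l-w_n+\frac i2}\,,\\
1&=e^{i(\theta_2-\theta_1)}\prod_{n'\neq n}\frac{w_n-w_{n'}+i}{w_n-w_{n'}-i}\prod_l\frac{w_n-v_l-\frac i2}{w_n-v_l+\frac i2}\,.
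\end{aligned}
\end{equation}
Here $\Sigma$ is the dressing factor \cite{BES}. The total momentum is $-\theta_3$, and the anomalous dimension is $\gamma=2ig\sum_k(1/x_k^+-1/x_k^-)$.

At zero twist our state is a descendant of the vacuum. All its roots therefore grow like $1/\theta$, and all its mode numbers vanish. The logarithms of \eqref{eq:ABA} begin at order $\theta$, and we need them through order $\theta^3$. The dressing phase begins with $u_k^{-2}u_j^{-3}-u_k^{-3}u_j^{-2}=O(\theta^5)$ at every fixed $g$, so it drops out.

The terms of order $\theta^3$ are of two kinds, and to first order their effects add. Those independent of $g$ belong to the one-loop chain. Appendix~\ref{app:chain} shows that this chain gives
\begin{equation}\label{eq:oneloop}
\gamma\big|_{g^2}=2g^2\Big(\hg-\frac{\hg^2}{12}\Big)+o(\theta^4)\,.
\end{equation}
The remaining terms are proportional to $g^2$. To find them we use $1/x=g/u+g^3/u^3+\dots$ and
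\begin{equation}
\begin{aligned}
\log\frac{x_k^+-y_l}{x_k^--y_l}&=\log\frac{u_k-v_l+\frac i2}{u_k-v_l-\frac i2}-\frac{ig^2}{u_k^2v_l}+\dots\,,\\
\log\frac{1-1/(x_k^+x_j^-)}{1-1/(x_k^-x_j^+)}&=\frac{ig^2}{u_k^2u_j}-\frac{ig^2}{u_ku_j^2}+\dots\,.
\end{aligned}
\end{equation}
Let $U_n=\sum_ku_k^{-n}$, $V_n=\sum_lv_l^{-n}$ and $\Lambda=\sum_k\log u_k-\sum_l\log v_l$. With the $g$-independent cubic terms set aside, the equations are the stationarity conditions of
\begin{equation}\label{eq:YY}
\begin{aligned}
\cY={}&\sum_k\big[J\log u_k-(\theta_\psi-\theta_3)u_k\big]-(\theta_1-\theta_\psi)\sum_lv_l-(\theta_2-\theta_1)\sum_nw_n-\sum_{k,l}\log(u_k-v_l)\\
&+\sum_{l,n}\log(v_l-w_n)-2\sum_{n<n'}\log(w_n-w_{n'})+t_0\Lambda+t_1U_1+t_2U_2\,.
\end{aligned}
\end{equation}
The $t_i$ are held fixed in the variation and are then set to
\begin{equation}\label{eq:ts}
t_0=g^2U_2\,,\qquad t_1=g^2(U_1-V_1)\,,\qquad t_2=-Jg^2\,.
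\end{equation}
If $\delta U_2$ is the linear response of $U_2$ to the $t_i$, the remaining contribution to $\gamma$ at order $\theta^4$ is
\begin{equation}\label{eq:g4}
\gamma\big|_{g^4}=2g^2\,\delta U_2+6g^4U_4\,.
\end{equation}

\subsection{Solution of the limiting equations}

Set $t_0=t_1=0$ and $\varphi(u)=J/u-2t_2/u^3$. The problem is then an SU$(3)$ Gaudin model, which we solve with the differential operator of \cite{MTV}. Let $Q_u,Q_v,Q_w$ be the monic polynomials with roots $u_k,v_l,w_n$, and $G_u,G_v,G_w$ their logarithmic derivatives. In the bosonic grading $Z\to X\to Y$ there is a single auxiliary polynomial, of degree $J_2$, with logarithmic derivative $\tilde G$. The Gaudin equations state that
\begin{equation}\label{eq:oper}
(\partial-\pp_3)(\partial-\pp_1)(\partial-\pp_2)\,,\qquad \pp_3=\theta_3+\varphi-G_u\,,\quad \pp_1=\theta_1+G_u-\tilde G\,,\quad \pp_2=\theta_2+\tilde G\,,
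\end{equation}
has no poles at the Bethe roots. Write $(\partial-\pp_1)(\partial-\pp_2)=\partial^2-n_1\partial+n_0$. Its kernel is spanned by $f_1$ and $f_2$, where $f_i$ is $e^{\theta_iu}$ times a polynomial of degree $J_i$. Define
\begin{equation}
N(z,u)=z^2-n_1z+n_0\,,\qquad \nu(u)=\sigma_1-n_1=\theta_3+U_1+U_2u+U_3u^2+\dots\,.
\end{equation}
The symbol of \eqref{eq:oper} is $(z-\varphi-\nu)N+\partial_uN$. It has poles only at $u=0$, and $\pp_i=\theta_i+J_i/u+\dots$ at infinity. With $\chi(z)=\prod_i(z-\theta_i)$, this means that
\begin{equation}\label{eq:symbol}
(z-\varphi-\nu)N+\partial_uN=\chi(z)-\frac{\chi(z)}{u}\sum_i\frac{J_i}{z-\theta_i}+\big(\text{terms }u^{-2},u^{-3},\dots\big)\,.
\end{equation}

We now expand at $u=0$, writing $\nu=\sum_k\nu_ku^k$ and $N=\sum_kN_k(z)u^k$. Then $N_0=z^2-(\sigma_1-\nu_0)z+\xi_0$ and $N_k=\nu_kz+\xi_k$ for $k\geq1$, with constants $\xi_k$. Since $m_1=0$, the coefficients of $u^{-1}$ and of $u^k$ with $k\geq0$ give
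\begin{align}
JN_0-2t_2N_2&=J\big(z^2-\sigma_1z+\sigma_2+m_2\big)\,,\label{eq:rec0}\\
(J-k-1)N_{k+1}&=zN_k-\sum_{i=0}^k\nu_iN_{k-i}+2t_2N_{k+3}-\delta_{k0}\,\chi\,.\label{eq:rec}
\end{align}
We solve these at $t_2=0$, using $m_3=\sigma_1m_2+\sigma_3$ and $m_4=\sigma_1m_3-\sigma_2m_2$. The result is $\nu_0=0$ and
\begin{equation}\label{eq:Nk}
N_0=z^2-\sigma_1z+\sigma_2+m_2\,,\qquad N_1=\frac{m_2z+\sigma_3}{J-1}\,,\qquad N_2=\frac{m_3z-m_2(\sigma_2+m_2)}{(J-1)(J-2)}\,.
\end{equation}
In particular $U_2=\hg$ and $N_0(\theta_\psi)=-B$. The coefficient of $z$ in \eqref{eq:rec} at $k=2$ gives
\begin{equation}\label{eq:U4}
(J-3)U_4=\Xi-\hg^2\,,\qquad \Xi\equiv\xi_2+\sigma_1\nu_2=\frac{m_4-m_2^2}{(J-1)(J-2)}\,.
\end{equation}

It remains to pass to the grading of \eqref{eq:ABA}. This is the Gaudin form of fermionic duality \cite{BS,HMVY}. Put $\tilde f_i=f_i'-\theta_\psi f_i$ and $N_\psi=N(\theta_\psi,u)$. The equation for $f_i$ gives
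\begin{equation}\label{eq:dual}
\tilde f_i'=(n_1-\theta_\psi)\tilde f_i-N_\psi f_i\,,\qquad \mathrm{Wr}(\tilde f_2,\tilde f_1)=N_\psi\,\mathrm{Wr}(f_2,f_1)\,.
\end{equation}
Define $Q_v$ and $Q_w$ by
\begin{equation}\label{eq:Qv}
N_\psi=(\theta_\psi-\theta_1)(\theta_\psi-\theta_2)\,\frac{Q_v}{Q_u}\,,\qquad \tilde f_2\propto e^{\theta_2u}Q_w\,.
\end{equation}
Their roots make $\cY$ stationary. The $u$-equation says that \eqref{eq:symbol} is regular at $u_k$ when $z=\theta_\psi$. The $v$-equation is the first relation in \eqref{eq:dual}, for $i=2$, at a zero of $N_\psi$. The $w$-equation says that the total derivative $\mathrm{Wr}(\tilde f_2,\tilde f_1)/\tilde f_2^{\,2}$ has no residues. From \eqref{eq:Qv} we read off
\begin{equation}\label{eq:Lambda}
\Lambda=\text{const}-\log N_0(\theta_\psi)\,,\qquad U_1-V_1=\frac{N_1(\theta_\psi)}{N_0(\theta_\psi)}\,.
\end{equation}

\subsection{The term of order $g^4\theta^4$}

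We need three responses, all evaluated at $t_i=0$. First, \eqref{eq:rec0} gives $\partial_{t_2}N_0=2N_2/J$. The coefficient of $z$ in \eqref{eq:rec} at $k=0$ then yields
\begin{equation}
\partial_{t_2}U_2=\frac{2}{J-1}\Big(\frac{\Xi}{J}+U_4\Big)\,.
\end{equation}
Second, to first order $t_1$ replaces $J/u$ by $J/(u+t_1/J)$. This translates all the roots, so $\partial_{t_1}U_2=2\nu_2/J$. Third, the mixed derivatives of the stationary value of $\cY$ are equal, so by \eqref{eq:Lambda}
\begin{equation}
\partial_{t_0}U_2=\partial_{t_2}\Lambda=-\frac{2N_2(\theta_\psi)}{JN_0(\theta_\psi)}\,.
\end{equation}
Inserting \eqref{eq:ts} gives
\begin{equation}
\delta U_2=-\frac{2g^2(\Xi+JU_4)}{J-1}+\frac{2g^2}{J}\,\frac{\nu_2N_1-\nu_1N_2}{N_0}\bigg|_{z=\theta_\psi}.
\end{equation}
The last numerator does not depend on $z$. Since $h=-m_3\sigma_3-m_2^2(\sigma_2+m_2)$, it equals $-h/\big((J-1)^2(J-2)\big)$. In \eqref{eq:g4}, $U_4$ now occurs only in the combination $(J-3)U_4$, so \eqref{eq:U4} suffices even for $J=3$. We obtain
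\begin{equation}\label{eq:twoloop}
\gamma\big|_{g^4}=-\frac{2g^4(\hg^2+\Xi)}{J-1}+\frac{4g^4\,h}{J(J-1)^2(J-2)\,B}\,.
\end{equation}
Together with \eqref{eq:oneloop}, this is the first line of \eqref{eq:general}.

The denominator $B$ has a simple origin. If $J_1J_2J_3\neq0$, a second state with the same charges is protected at zero twist. It has $XYZ$ replaced by two fermions \cite{Beisert}. Evaluating $\hg$ for this chain of length $J-1$ gives $\hg-2B/\big((J-1)(J-2)\big)$. The last term of \eqref{eq:twoloop} is the repulsion between the two levels.

\section{Wrapping corrections}\label{sec:wrap}

The exact dimension is \cite{GLM,AdLvT,dLvT}
\begin{equation}\label{eq:TBA}
\Delta=J+\gamma-\sum_{a\geq1}\int_{-\infty}^\infty\frac{\dd\tilde p}{2\pi}\,\log(1+Y_a)\,,
\end{equation}
with $\gamma$ evaluated at the exact roots. For a mirror bound state of $a$ particles, set
\begin{equation}
\rho^2=a^2+\tilde p^2\,,\qquad \sinh\frac\varepsilon2=\frac{\rho}{4g}\,,\qquad W=\frac1{1-e^{-\varepsilon}}\,.
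\end{equation}
Its Zhukovsky variables are $x^{[+a]}=(\tilde p+ia)W/2g$ and $x^{[-a]}=(\tilde p+ia)(W-1)/2g$. They satisfy
\begin{equation}\label{eq:kin}
x^{[+a]}-\frac1{x^{[-a]}}=\frac{iaW}{g}\,,\qquad x^{[-a]}-\frac1{x^{[+a]}}=\frac{ia(W-1)}{g}\,,\qquad W^2e^{-\varepsilon}=\frac{4g^2}{\rho^2}\,.
\end{equation}

We use the twisted asymptotic solution of Gromov and Levkovich-Maslyuk \cite{GLM}. It gives $Y_a$ as $e^{-J\varepsilon}T_a^LT_a^R$ times a product of scalar factors, one for each root. These factors, which include the dressing factor, tend to one when the roots go to infinity. We therefore need only the leading terms of the two transfer matrices.

\subsection{Transfer matrices}

We write $f^{[n]}=f(u+in/2)$, $f^\pm=f^{[\pm1]}$, and
\begin{equation}\label{eq:R}
\cR(x)=\prod_k\frac{x-x_k^-}{x-x_k^+}\,,\qquad \log\cR(x)=i\theta_3-ig\hg\,x+O(\theta^3)\,.
\end{equation}
One wing has no auxiliary roots. Its transfer matrix, eq.~(3.3) of \cite{GLM}, is
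\begin{equation}
\begin{gathered}
(-1)^aT_a^R=a(1-e^{\alpha_+})(1-e^{\alpha_-})+1-e^{\alpha_++\alpha_-}\,,\\
e^{\alpha_+}=e^{\frac i2(\theta_1+\theta_2-\theta_3)}\,\cR\big(x^{[+a]}\big)\,,\qquad e^{-\alpha_-}=e^{\frac i2(\theta_1+\theta_2-\theta_3)}\,\cR\big(1/x^{[-a]}\big)\,.
\end{gathered}
\end{equation}
By \eqref{eq:R}, $\alpha_+=\frac i2\sigma_1-ig\hg x^{[+a]}$ and $\alpha_-=-\frac i2\sigma_1+ig\hg/x^{[-a]}$ to second order. Then \eqref{eq:kin} gives
\begin{equation}\label{eq:TR}
(-1)^aT_a^R=a\,(A-\hg W)+O(\theta^3)\,.
\end{equation}

The other wing contains the roots $v_l$ and $w_n$. With $D=e^{-i\partial_u/2}$, its generating functional, eqs.~(6.21)--(6.22) of \cite{GLM}, is
\begin{equation}\label{eq:gen}
\sum_{a\geq0}(-1)^aD^aT_a^LD^a=(1-De^{\eta_4}D)^{-1}(1-De^{\eta_3}D)(1-De^{\eta_2}D)(1-De^{\eta_1}D)^{-1}\,,
\end{equation}
where
\begin{equation}
\begin{aligned}
e^{\eta_1}&=e^{-\frac i2\theta_3}\,\cR(1/x^+)\,,& e^{\eta_2}&=e^{\frac i2(\theta_2-\theta_1)}\frac{Q_w^{[+2]}}{Q_w}\,,\\
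e^{\eta_3}&=e^{-\frac i2(\theta_2-\theta_1)}\frac{Q_w^{[-2]}Q_v^+}{Q_wQ_v^-}\,,\qquad& e^{\eta_4}&=e^{\frac i2\theta_3}\frac{Q_v^+}{Q_v^-}\,\frac1{\cR(x^-)}\,.
\end{aligned}
\end{equation}
Cancellation of the poles of $T_1^L$ reproduces the last two equations in \eqref{eq:ABA}. Through second order,
\begin{equation}
\begin{aligned}
\eta_1&=\tfrac i2\theta_3-ig\hg/x^+\,,& \eta_2&=\tfrac i2(\theta_2-\theta_1)+iG_w^+\,,\\
\eta_3&=-\tfrac i2(\theta_2-\theta_1)+iG_v-iG_w^-\,,\qquad& \eta_4&=-\tfrac i2\theta_3+iG_v+ig\hg\,x^-\,.
\end{aligned}
\end{equation}
Each $u$-derivative of $G_v$ or $G_w$ costs a power of $\theta$. The first-order parts of the $\eta_i$ are thus constants, and they obey $\eta_1+\eta_4=\eta_2+\eta_3$. For such constants \eqref{eq:gen} equals
\begin{equation}
1+\frac{e^{-\eta_1}(e^{\eta_1}-e^{\eta_2})(e^{\eta_1}-e^{\eta_3})\,D^2}{(1-e^{\eta_1}D^2)(1-e^{\eta_4}D^2)}\,.
\end{equation}
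The second-order parts can be included linearly. This gives
\begin{equation}\label{eq:TLexp}
(-1)^aT_a^L=a(\eta_1-\eta_2)(\eta_1-\eta_3)+(\eta_4-\eta_3)^{[1-a]}+(\eta_1-\eta_2)^{[a-1]}+O(\theta^3)\,.
\end{equation}
In terms of $\tilde\pp_1=\theta_1+G_v-G_w$ and $\tilde\pp_2=\theta_2+G_w$, and using \eqref{eq:kin}, this reads
\begin{equation}\label{eq:TLmid}
(-1)^aT_a^L=a\Big[-(\theta_\psi-\tilde\pp_1)(\theta_\psi-\tilde\pp_2)+\tilde\pp_2'+\hg(1-W)\Big]_{u=0}+O(\theta^3)\,.
\end{equation}

The auxiliary roots can now be eliminated. By \eqref{eq:dual} and \eqref{eq:Qv}, the operator $(\partial-\tilde\pp_1)(\partial-\tilde\pp_2)$ annihilates $\tilde f_1$ and $\tilde f_2$. Hence, for some function $\pp_\psi$,
\begin{equation}
(\partial-\tilde\pp_1)(\partial-\tilde\pp_2)(\partial-\theta_\psi)=(\partial-\pp_\psi)(\partial^2-n_1\partial+n_0)\,.
\end{equation}
We differentiate the symbols of both sides in $z$ and set $z=\theta_\psi$, $u=0$. At this point $\partial_zN=2\theta_\psi-\sigma_1=0$, so $\pp_\psi$ drops out and
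\begin{equation}
(\theta_\psi-\tilde\pp_1)(\theta_\psi-\tilde\pp_2)-\tilde\pp_2'=N+\partial_u\partial_zN=-B+\hg\,.
\end{equation}
Substituting in \eqref{eq:TLmid}, we find
\begin{equation}\label{eq:TL}
(-1)^aT_a^L=a\,(B-\hg W)+O(\theta^3)\,.
\end{equation}

\subsection{Mirror integrals}

Combining \eqref{eq:TR}, \eqref{eq:TL} and \eqref{eq:kin},
\begin{equation}\label{eq:Y}
Y_a=\frac{4g^2a^2}{\rho^2}\,e^{-(J-1)\varepsilon}\big[A-\hg-Ae^{-\varepsilon}\big]\big[B-\hg-Be^{-\varepsilon}\big]+O(\theta^5)\,.
\end{equation}
The second line of \eqref{eq:general} follows from \eqref{eq:TBA} and the identity
\begin{equation}\label{eq:Imirror}
\cI_\ell=\frac4\pi\sum_{a\geq1}a^2\int_{-\infty}^\infty\frac{\dd\tilde p}{\rho^2}\,e^{-\ell\varepsilon}\,.
\end{equation}
To prove it, take $g<\frac14$ and use
\begin{equation}
e^{-\ell\varepsilon}=\sum_{k\geq0}\frac{(-1)^k\ell}{\ell+k}\binom{2\ell+2k}{k}\Big(\frac{2g}{\rho}\Big)^{2\ell+2k},\qquad \int_{-\infty}^\infty\frac{\dd\tilde p}{\rho^{2n+2}}=\frac{\pi}{4^na^{2n+1}}\binom{2n}{n}\,.
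\end{equation}
The right-hand side of \eqref{eq:Imirror} becomes
\begin{equation}\label{eq:Iweak}
4\sum_{k\geq0}\frac{(-1)^k\ell}{\ell+k}\binom{2\ell+2k}{k}\binom{2\ell+2k}{\ell+k}\,\zeta(2\ell+2k-1)\,g^{2\ell+2k}\,.
\end{equation}
The same series results from inserting the Taylor expansion of $\mathsf J_\ell^2$ in \eqref{eq:I} and using
\begin{equation}\label{eq:mellinsinh}
\int_0^\infty\frac{t^{s-1}\,\dd t}{\sinh^2(t/2)}=4\,\Gamma(s)\,\zeta(s-1)\,.
\end{equation}
Both sides of \eqref{eq:Imirror} are analytic for $g>0$, so they agree at every coupling.

\subsection{Size of the omitted terms}\label{sec:omitted}

The asymptotic solution is usually justified by large $J$ or small $g$. Here $Y_a$ is small because of the twist, and three further effects have to be counted.

\paragraph{Shift of the roots.} The wrapping term in the logarithmic Bethe equations is a mirror integral of the same supertrace, with one S-matrix differentiated in the mirror rapidity \cite{BJ}. At zero magnon momentum that S-matrix is proportional to the identity in the auxiliary space, whose supertrace vanishes. The terms linear in a momentum or a twist also have vanishing supertrace, because their cancellation in \eqref{eq:TR} and \eqref{eq:TLexp} does not depend on the number or position of the roots. Each wing is therefore $O(\theta^2)$, with or without the derivative, and the equations change by $O(\theta^4)$. Since they begin at order $\theta$, the roots move by a relative amount $O(\theta^3)$. This changes $\gamma$ by $O(\theta^5)$.

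\paragraph{Multiple wrapping.} The functions $Y_a$ enter the TBA equations of the two wings through $\log(1+Y_a)=O(\theta^4)$, convolved with twist-independent kernels. These terms add to the sources built from $\log\cR$, whose non-constant part is $O(\theta^2)$ and enters $T_a$ linearly. One iteration therefore changes $T_a$ by $O(\theta^4)$ and $Y_a$ by $O(\theta^6)$. The same suppression is explicit in the double-wrapping energy of the twisted ground state \cite{ABBN2}.

\paragraph{Large mirror momenta.} The expansions \eqref{eq:TR} and \eqref{eq:TL} require $\rho\ll1/\theta$. Beyond this range $T_a$ remains of order $\rho\,\theta^2$, apart from isolated poles, while $e^{-J\varepsilon}\simeq(2g/\rho)^{2J}$. This region contributes $O(\theta^{2J})$ up to logarithms, which is negligible for $J\geq3$.

\medskip
All three effects are $o(\theta^4)$, which completes the derivation of \eqref{eq:general}. The answer is symmetric under permutations of the three pairs $(\theta_i,J_i)$, although the calculation singled out a vacuum.

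\section{Comparison with string and gauge theory}\label{sec:tests}

\subsection{Semiclassical limit}

Take $\lambda\to\infty$ at fixed $\cJ$ and $q$. Then $\varepsilon\simeq\rho/2g$ and $J\varepsilon\to2\pi\cJ\rho$. Substituting $\tilde p=a\sinh s$ in \eqref{eq:Imirror} gives
\begin{equation}
\cI_{J-1}\to\frac8\pi\sum_{a\geq1}a\,\mathrm{Ki}_1(2\pi a\cJ)\,,\qquad \sqrt\lambda\,\big(\cI_{J-1}-\cI_J\big)\to16\sum_{a\geq1}a^2K_0(2\pi a\cJ)\,.
\end{equation}
The first bracket in \eqref{eq:main} expands as
\begin{equation}
\frac q{J^3}+\frac{4q-(1+2\iota)q^2}{J^4}+\dots\,.
\end{equation}
The terms of order $\sqrt\lambda$ in \eqref{eq:main} are therefore the classical energy \eqref{eq:E0}. The terms of order $\lambda^0$ are exactly the one-loop energy \eqref{eq:E1}.

Agreement at one loop is expected from \cite{GV,GKT}, and here it tests every part of our formula. The term $\pi^2q^2\mu^4/6\cJ^2$ is the first anomalous contribution in the SU$(3)$ sector, which was not matched in \cite{BM}. The $\cJ^{-4}$ term tests the mixing with fermions. Multiple wrapping would contribute to the exponentials with $a\geq2$, so their agreement also tests Section~\ref{sec:omitted}.

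All higher worldsheet loops follow from \eqref{eq:main}. For the two-spin string, with $\ell=J-1$,
\begin{equation}\label{eq:twospin}
\Delta=1+\ell+\frac{\lambda\mu^2}{2\ell}-\frac{\lambda^2\mu^4}{8\ell^3}-\frac{\pi^2\lambda\mu^4}{2\ell^2}\Big(\cI_\ell+\frac13\Big)+o(\mu^4)\,.
\end{equation}
At fixed $\ell/\sqrt\lambda$, the integral \eqref{eq:Imirror} expands in integer powers of $1/\lambda$. In this variable, the two-loop correction and all higher even-loop corrections therefore vanish through order $\mu^4$.

\subsection{Weak coupling and supersymmetry}

For $(J_1,J_2,J_3)=(2,2,0)$ and $\theta=2\pi\mu$, equations \eqref{eq:twospin} and \eqref{eq:Iweak} give
\begin{equation}\label{eq:J4}
\Delta=4+\frac23g^2\theta^2-\theta^4\Big(\frac{g^2}{54}+\frac{2g^4}{27}+\frac{40}{9}\zeta(5)\,g^8-\frac{280}{3}\zeta(7)\,g^{10}+\dots\Big)+o(\theta^4)\,.
\end{equation}
The same twisted boundary condition describes $\Tr[X^2Y^2]$ in the $\beta$-deformed theory, with $\theta=4\pi\beta$. Its dimension was computed to four loops from Feynman diagrams in \cite{FSSZ}, and is quoted in eqs.~(20)--(23) of \cite{ABBN1}. Let
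\begin{equation}
\delta=1-\tfrac13\sqrt{5+4\cos\theta}=\frac{\theta^2}{9}-\frac{\theta^4}{324}+\dots\,.
\end{equation}
Up to terms of order $\delta^3$, the lower eigenvalue found there is $4+6\delta g^2-6\delta^2g^4-360\,\zeta(5)\,\delta^2g^8$. This agrees with \eqref{eq:J4}, including the absence of a three-loop term and of $\zeta(3)$.

Supersymmetry gives a test at every coupling. The quiver preserves two supercharges whose product has charges $(1,1,-1)$ and dimension one. They place the states $(k,k,1)$ and $(k+1,k+1,0)$ in one long multiplet, so their anomalous dimensions must be equal. For the first state $J=2k+1$, $\iota=1$ and $1-q=q/(J-1)=1/J$. The two brackets in \eqref{eq:main} become
\begin{equation}
\frac1{J^2(J-2)}-\frac{2}{J^3(J-2)}=\frac1{J^3}\qquad\text{and}\qquad-\frac1J\Big(\cI_J+\frac13\Big)\,.
\end{equation}
The anomalous dimension is thus that of \eqref{eq:twospin} with $\ell=2k+1$, as required. Both the mixing term and the cancellation of $\cI_{J-1}$ are needed for this.

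\subsection{Strong coupling at fixed length}

Equation \eqref{eq:mellinsinh} and the Mellin transform of $\mathsf J_\ell^2$ give
\begin{equation}
\cI_\ell=4\ell\int\frac{\dd s}{2\pi i}\,g^s\,\frac{\Gamma(s)\,\Gamma(s+1)\,\zeta(s-1)\,\Gamma(\ell-\frac s2)}{\Gamma(1+\frac s2)^2\,\Gamma(\ell+1+\frac s2)}\,,\qquad 2<\operatorname{Re}s<2\ell\,.
\end{equation}
The poles at $s=2,0,-1$ yield
\begin{equation}
\cI_\ell=\frac{\lambda}{2\pi^2(\ell^2-1)}-\frac13+\frac{4\ell\,\zeta(3)}{\pi^2\sqrt\lambda}+O(\lambda^{-3/2})\,.
\end{equation}
The constant $-\frac13$ cancels the term $-g^2\hg^2/6$ of the one-loop chain in \eqref{eq:general}, for all twists and charges. The coefficient of $\mu^4$ in \eqref{eq:main} is then
\begin{equation}\label{eq:strong}
\lambda^2\,C(J,q)-\frac{2\zeta(3)\,q}{J-1}\sqrt\lambda+O(\lambda^{-1/2})\,,
\end{equation}
where $C$ is rational in $J$ and $q$. For the two-spin state,
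\begin{equation}
C=-\frac1{8(J-1)^3}-\frac1{4J(J-1)^2(J-2)}\,.
\end{equation}
This is the form that string theory requires. The same boundary conditions describe a supergravity mode in a TsT-deformed background \cite{LM,Frolov}, whose geometry depends on $\sqrt\lambda\,\mu$. The first correction in type IIB theory is of order $\zeta(3)\alpha'^3$, that is, of relative order $\lambda^{-3/2}$. A term $\lambda\mu^4$ would be an $\alpha'^2$ correction and must cancel.

\section{Concluding remarks}

We have obtained the energies of the SU$(2)$ and SU$(3)$ circular strings on AdS$_5\times S^5/\mathbb{Z}_L$ through order $\mu^4$, at finite coupling and finite length. The order $\mu^2$ term is one-loop exact in $\lambda$. At order $\mu^4$, everything beyond two gauge theory loops comes from single wrapping. In the regime $L\gg\sqrt\lambda$ raised in \cite{BM}, the powers of $1/L$ thus have coefficients that can be computed exactly, and the first non-trivial one involves the same integrals as localisation.

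Several questions remain. At order $\mu^6$ the dressing phase and double wrapping both enter, and we have not computed them. The length $J=2$ is excluded, since $\cI_1$ diverges. The SL$(2)$ strings of \cite{BM} are not covered, because their level-matching condition does not allow $\mu\to0$ at fixed charges. Finally, the appearance of the two-point data $\cI_\ell$ in an anomalous dimension suggests that \eqref{eq:main} might also follow from multiplet recombination and localisation, without integrability.

\appendix

\section{One-loop computation of the string energy}\label{app:string}

\subsection{Non-zero modes}

We use the characteristic polynomials of Appendix~B of \cite{BM}, which extend those of \cite{FT}. At imaginary frequency $i\varpi$, put
\begin{equation}
d=r^2+\varpi^2\,,\qquad M=d+\kk^2\,,\qquad P=d^2+4\kk^2\varpi^2\,.
\end{equation}
The polynomial for the four $S^5$ bosons and that for the doubly degenerate fermions are
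\begin{align}
\mathfrak B&=P^2+\mu^2\Big\{P\big[(8-12S)d+8S\varpi^2\big]-16(1-S)r^2d^2\Big\}+16\mu^4(1-S)d^2\,,\\
\mathfrak F&=M^2P+\mu^2\Big\{P\big[2M-4(1-S)r^2\big]-M^2\big[2(1-S)d-4\varpi^2\big]\Big\}\nonumber\\
&\quad+\mu^4\big(F_0+SF_1+S^2F_2\big)+O(\mu^6)\,.
\end{align}
The $F_i$ are independent of $S$, and we need only
\begin{equation}
F_2=\tfrac32\varpi^4+\big(7r^2-\tfrac12\kk^2\big)\varpi^2+\tfrac12\big(19r^4+5r^2\kk^2+2\kk^4\big)\,.
\end{equation}
The four AdS$_5$ frequencies are $\sqrt{r^2+\kappa^2}$. For $r\neq0$ and small $\mu$ all frequencies are positive, so
\begin{equation}\label{eq:logdet}
\cS_r=\int_{-\infty}^\infty\frac{\dd\varpi}{2\pi}\,\log\frac{\mathfrak B\,(M+2\mu^2S)^4}{\mathfrak F^2}\,.
\end{equation}
At fixed $\kk$, the coefficient of $\mu^2$ is linear in $S$ and that of $\mu^4$ is quadratic. We fix them from $S=0$, from $S=1$ and from the coefficient of $S^2$.

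At $S=0$ the $S^5$ frequencies are $\sqrt{(r\pm\mu)^2+\kk^2}\pm\omega$, with independent signs. The fermionic ones are $\sqrt{(r\pm\mu)^2+\kk^2}$ and $E_r\pm\omega$, each twice. Thus $\cS_r=0$. At $S=1$ the two-spin frequencies of \cite{BM} give
\begin{equation}
\begin{aligned}
\cS_r&=2E_r+\sqrt{4\kappa^2+\big(|r|+\sqrt{r^2-4\mu^2}\,\big)^2}+4\sqrt{r^2+\kappa^2}-8\sqrt{r^2+\omega^2}\\
&=-\mu^4\Big(\frac1{r^2E_r}+\frac1{E_r^3}\Big)+O(\mu^6)\,.
\end{aligned}
\end{equation}
The $\mu^2$ term therefore vanishes for all $S$.

The coefficient of $\mu^4S^2$ in the integrand of \eqref{eq:logdet} is
\begin{equation}
-\frac{b^2}{2}-\frac8{M^2}+\Big(\frac{4r^2}{M^2}+\frac{2d}{P}\Big)^2-\frac{2F_2}{M^2P}\,,\qquad b=\frac{4(r^2-\varpi^2)}{P}-\frac{64\kk^2r^2\varpi^2}{P^2}\,.
\end{equation}
Since $M=\varpi^2+E_r^2$ and $P=\big(\varpi^2+(E_r+\kk)^2\big)\big(\varpi^2+(E_r-\kk)^2\big)$, the integrals are elementary. With the measure $\dd\varpi/2\pi$,
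\begin{equation}
\begin{aligned}
\int b^2&=\frac2{r^2E_r}-\frac{4\kk^2}{E_r^5}+\frac{5\kk^4}{E_r^7}\,,&\int\frac8{M^2}&=\frac2{E_r^3}\,,\\
\int\Big(\frac{16r^4}{M^4}+\frac{4d^2}{P^2}\Big)&=\frac{5r^4}{2E_r^7}+\frac1{2r^2E_r}+\frac1{2E_r^3}\,,\qquad&\int\frac{16r^2d-2F_2}{M^2P}&=-\frac1{2r^2E_r}\,.
\end{aligned}
\end{equation}
The coefficient of $\mu^4S^2$ in $\cS_r$ is thus $-r^{-2}E_r^{-1}+E_r^{-3}-3\kk^2E_r^{-5}$. As $\partial_r^2E_r^{-1}=2E_r^{-3}-3\kk^2E_r^{-5}$, this establishes \eqref{eq:Sr}.

\subsection{Zero modes}

At $r=0$ the $S^5$ frequencies are $0$, $0$, $2\omega$ and $2\sqrt{\omega^2-\mu^2S}$. The fermionic polynomial factorises, with doubly degenerate roots
\begin{equation}
\omega+\frac{\kappa+\kk}{2}\,,\qquad \omega\pm\frac{\kappa-\kk}{2}\,,\qquad \frac{\kappa+\kk}{2}-\omega\,.
\end{equation}
For $S<1$ we follow the sign prescription of \cite{BM}, under which the last root tends to $-\mu^2(1-S)/2\kappa$ at large $\kappa$. Then
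\begin{equation}
\cS_0=2\sqrt{\omega^2-\mu^2S}+2\kappa-2\omega-2\kk=\frac{\mu^2S}{\kk}-\frac{\mu^4(5S^2-2S)}{4\kk^3}+O(\mu^6)\,.
\end{equation}
With \eqref{eq:convert}, this is \eqref{eq:S0} for $\iota=1$.

For the two-spin solution, the frequencies of \cite{BM} give $\cS_0=2\kk+4\kappa-6\omega$. This is lower than the $S\to1$ limit above by $4\omega-2\kk-2\kappa\simeq\mu^4/2\kk^3$, which is \eqref{eq:S0} for $\iota=0$. The difference amounts to reversing the sign of the lightest fermionic root. The $q\to1$ limit of the three-spin energy therefore agrees with the two-spin energy at the order of $d_1$, but not at order $\lambda^2/J^4$.

\section{The one-loop chain at fourth order in the twist}\label{app:chain}

At one loop $\gamma=2g^2H$, with
\begin{equation}
H=\sum_{j=1}^J\Big(1-\mathrm P_{j,j+1}\,e^{i(\tau_j-\tau_{j+1})}\Big)\,.
\end{equation}
Here $\mathrm P$ permutes two sites, and $J\tau_j$ is the twist angle of the field at site $j$. For two species, the expansion below is equivalent to the known second and fourth current cumulants of the symmetric exclusion process \cite{ADLW}.

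We regard states as functions of the arrangement of the fields. The untwisted ground state is the constant function, and $\langle\cdot\rangle$ denotes the uniform average. The sums $s_k=\sum_j\tau_j^k=J^{1-k}m_k$ are constant, with $s_1=0$.

Expand $H=H_0+H_1+H_2+\dots$ in the twist. The operator $H_1$ is Hermitian and annihilates the ground state, because $\sum_j(\tau_j-\tau_{j+1})=0$. Also $\langle H_3\rangle=0$ by reflection. Perturbation theory therefore reduces to
\begin{equation}
E^{(2)}=\langle H_2\rangle\,,\qquad E^{(4)}=\langle H_4\rangle-\big\langle F\,(H_2-E^{(2)})\big\rangle\,,\qquad H_0F=(H_2-E^{(2)})\cdot1\,.
\end{equation}
We have $H_2\cdot1=s_2-\sum_j\tau_j\tau_{j+1}$ and $\langle\tau_1\tau_2\rangle=-s_2/\big(J(J-1)\big)$. Hence $E^{(2)}=Js_2/(J-1)=\hg$. The equation for $F$ is solved by
\begin{equation}
F=\frac1{2(J-1)}\sum_{i<j}(j-i)(J-j+i)\,\tau_i\tau_j\,.
\end{equation}
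Indeed, $H_0$ turns the weight $(j-i)(J-j+i)$ into $4$ for separated sites and into $4-2(J-1)$ for neighbouring ones.

To evaluate $\langle F\tau_1\tau_2\rangle$, divide the pairs $(i,j)$ into those that share two, one or no sites with $(1,2)$. Their total weights are
\begin{equation}
J-1\,,\qquad \tfrac13(J-1)(J-2)(J+3)\,,\qquad \tfrac1{12}(J-1)(J-2)(J-3)(J+2)\,.
\end{equation}
With $(J)_k=J(J-1)\cdots(J-k+1)$, the corresponding averages obey
\begin{equation}
(J)_2\langle\tau_1^2\tau_2^2\rangle=s_2^2-s_4\,,\qquad (J)_3\langle\tau_1^2\tau_2\tau_3\rangle=2s_4-s_2^2\,,\qquad (J)_4\langle\tau_1\tau_2\tau_3\tau_4\rangle=3s_2^2-6s_4\,.
\end{equation}
For $J=3$ both sides of the last relation vanish. We obtain
\begin{equation}
\langle F\tau_1\tau_2\rangle=\frac{(6-J)s_2^2+2Js_4}{24J(J-1)}\,,\qquad \langle F\rangle=-\frac{J(J+1)s_2}{24(J-1)}\,,\qquad \langle H_4\rangle=-\frac{Js_4+3s_2^2}{12(J-1)}\,.
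\end{equation}
Therefore
\begin{equation}
E^{(4)}=\langle H_4\rangle+J\big(\langle F\tau_1\tau_2\rangle-\langle F\rangle\langle\tau_1\tau_2\rangle\big)=-\frac{J^2s_2^2}{12(J-1)^2}=-\frac{\hg^2}{12}\,,
\end{equation}
which gives \eqref{eq:oneloop}.

\end{document}
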